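# Faster and Stable Trimers in Unidirectionally Driven Arrays of Rydberg Atoms

Claude

*Autonomous unpublished manuscript*

## Abstract

The WAHUHA sequence speeds up three-magnon bound states (*trimers*) in Rydberg arrays at order $1/\omega^2$ in the driving frequency, but it violates magnetization conservation at that same order. We show that rotating the spins always in the same sense improves on both counts, with the same period, pulse area and leading-order Hamiltonian. The trimer bandwidth now grows at order $1/\omega$, with a coefficient that we obtain exactly and that a constant drive maximizes among all global drives. A cycle of $n$ pulses postpones magnetization violation to order $1/\omega^{2n-2}$. For the constant drive we prove that trimers do not decay at all. In a nearest-neighbor chain with coupling $J$, they form an exact isolated band at every Rabi frequency $\Omega\ge50J$, uniformly in the length of the chain. The same holds for the full dipolar chain above a size-independent threshold.

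## I. Introduction

Arrays of Rydberg atoms and polar molecules realize spin models whose excitations can be created and followed site by site [1,2]. Bound states of magnons are among the simplest excitations that exist only because of interactions. Bound pairs have been observed with atoms, ions and molecules [2–4]. Repulsively bound pairs and triples have also been identified in a spin-chain compound in a strong transverse field [5,6]. Trimers are hard to follow in real time because they are heavy.

The native dipolar XY exchange does not bind magnons, so an Ising coupling must be engineered, usually with sequences of the WAHUHA type [7–9]. Tiburzi, Maffi, Dell'Anna and Di Liberto [10] studied the corrections of order $1/\omega^2$ to this scheme. They found a correlated hopping that accelerates trimers, by about 30% in their nearest-neighbor simulations. They also found a four-spin flip of the same order that their choice of pulse times cannot remove. In their protocol, the speed-up and the leakage out of the trimer sector therefore grow together.

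The drives used here are known in magnetic resonance as continuous and pulsed spin locking [11], where multispin resonances at special flip angles are also familiar [12]. Phase cycling is a standard source of selection rules [13], and Ref. [14] constructs drives that break symmetries hierarchically. Huo and Zhang recently proposed a continuous drive for few-magnon physics in trapped ions, within the secular approximation [15]. General theorems guarantee that the magnetization along a strong field is approximately conserved for a long but finite time [16]. Convergent expansions establish isolated *one*-particle bands in weakly coupled spin systems [17–19].

In this work we show that trimer mobility and leakage can be separated. We first describe all global drives having the leading-order Hamiltonian of Ref. [10] by closed plane curves, borrowing a geometric idea from qubit control [20]. The enclosed area, which vanishes for WAHUHA, accelerates the trimer at first order. We then prove that the optimal drive supports exact trimer eigenstates. Here the standard strong-field expansion is not enough by itself, because the binding energy is only of the size of the interaction that it treats as small.

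Section II derives the effective theory and its selection rule. Section III gives the trimer bandwidth and the stability result for nearest neighbors. Section IV treats dipolar couplings, detuning and two dimensions, and Sec. V concludes. Proofs are in the Appendices. All results are analytical.

## II. Unidirectional Floquet driving

### A. Effective theory: Leading order

We set $\hbar=1$ and consider the XY Hamiltonian $\sum_{i<j}J_{ij}(\sigma_i^x\sigma_j^x+\sigma_i^y\sigma_j^y)$ under a global drive. In the frame that follows the drive,

$$H'(t)=\sum_{i<j}J_{ij}\left[\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j-(\mathbf m\cdot\boldsymbol\sigma_i)(\mathbf m\cdot\boldsymbol\sigma_j)\right],\tag{1}$$

where $\mathbf m(t)$ is a unit vector. We let $T=2\pi/\omega$ be the period of $H'$ and denote time averages by an overline. As in Ref. [10], we require the average of $H'$ to be

$$H_0=\sum_{i<j}J_{ij}\left(\sigma_i^+\sigma_j^-+\sigma_i^-\sigma_j^++\sigma_i^z\sigma_j^z\right).\tag{2}$$

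From now on $z$ denotes the symmetry axis of $H_0$, and $N$ counts the up spins along it.

The Ising coefficient in Eq. (2) forces $\overline{m_z^2}=0$. Thus $\mathbf m$ stays in the $xy$ plane, and for some angle $\theta(t)$,

$$H'(t)=H_0+e^{2i\theta(t)}V_++e^{-2i\theta(t)}V_-,\qquad V_\pm=\sum_{i<j}J_{ij}\sigma_i^\pm\sigma_j^\pm,\tag{3}$$

with $\overline{e^{2i\theta}}=0$. A resonant field of fixed phase and Rabi frequency $\Omega(t)$ realizes Eq. (3) with $\dot\theta=\Omega$, the axis $z$ being the direction of that field.

Define $\gamma(t)$ by $\dot\gamma=e^{2i\theta}$ and $\overline\gamma=0$. It traces a closed curve of length $T$ in the complex plane. We compare three cases, each with total pulse area $\pi$ per period.

- The two-pulse WAHUHA sequence of Ref. [10] runs back and forth along a segment.
- A train of $n$ equally spaced $\pi/n$ pulses, all of the same sense, traces a regular $n$-gon. The case $n=2$ has the same $H'$ as WAHUHA.
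- The constant drive $\Omega=\omega/2$ traces a circle.

### B. Effective theory: Corrections $1/\omega$ and $1/\omega^2$

The high-frequency expansion [21] gives (Appendix A)

$$H_{\rm eff}=H_0+g\,[V_+,V_-]+\mu\,G+H_{\rm leak}+O(T^3),\tag{4}$$

where $G=-\tfrac12[V_+,[V_-,H_0]]-\tfrac12[V_-,[V_+,H_0]]$ and

$$g=\overline{\mathrm{Im}(\gamma^*\dot\gamma)}=\frac{2\,\mathrm{Area}}{T},\qquad \mu=\overline{|\gamma|^2}.$$

The first three terms conserve $N$. The term $H_{\rm leak}$ is of order $T^2$ and does not.

**Result 1.** *On any lattice and for any couplings:*

*(i) Every global drive with average (2) has $|g|\le1/\omega$ and $\mu\le1/\omega^2$. The constant drive attains both bounds, and it is the only drive with $g=1/\omega$.*

*(ii) For the $n$-pulse train, every term of $H_{\rm eff}$ of order $T^p$ with $p<2n-2$ conserves $N$. For the constant drive, all terms do.*

For (i), expand $\dot\gamma=\sum_{l\ne0}f_le^{il\omega t}$, where $\sum|f_l|^2=1$. Then $g=\sum|f_l|^2/(l\omega)$ and $\mu=\sum|f_l|^2/(l\omega)^2$, and the claim follows. This is Hurwitz's proof of the isoperimetric inequality.

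For (ii), shifting time by $T/n$ conjugates $H'$ by $e^{i\pi N/n}$. The expansion does not depend on the time origin, so each of its terms commutes with this rotation and changes $N$ by a multiple of $2n$. A term of order $T^p$ is a nested commutator of $p+1$ two-spin operators. It acts on at most $p+2$ spins, so it can change $N$ only if $p+2\ge2n$. The argument holds for identical pulses of any finite width. For the constant drive it applies with every $n$.

For ideal pulses, elementary geometry gives

$$g=\frac{T}{2n}\cot\frac\pi n,\qquad \mu=\frac{T^2}{12n^2}\left(1+3\cot^2\frac\pi n\right).\tag{5}$$

In particular, $\mu=T^2/48$ for both $n=2$ and $n=4$. Four $\pi/4$ pulses therefore reproduce every conserving second-order term of WAHUHA. They add a first-order term with $g=T/8$, and they move the leakage from second to at least sixth order.

We now specialize to a ring of $L$ sites with nearest-neighbor coupling $J>0$. Writing $X_{ij}=\sigma_i^+\sigma_j^-+\mathrm{h.c.}$, we find

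$$[V_+,V_-]=J^2\Big(\sum_i\sigma_i^z+O_2\Big),\qquad O_2=\sum_i\sigma^z_{i+1}X_{i,i+2},\tag{6}$$

$$\begin{aligned}\frac{G}{2J^3}=\sum_i\Big[&-X_{i,i+1}-\sigma_i^z\sigma_{i+1}^z+X_{i,i+2}-\sigma_i^z\sigma_{i+2}^z\\&-\tfrac12\sigma_{i+1}^z(\sigma_{i-1}^z+\sigma_{i+3}^z)X_{i,i+2}+\sigma_{i+1}^z\sigma_{i+2}^zX_{i,i+3}\\&+2(\sigma_i^+\sigma_{i+1}^+\sigma_{i+2}^-\sigma_{i+3}^-+\mathrm{h.c.})\Big].\end{aligned}\tag{7}$$

For WAHUHA, $2\mu J^2$ is the parameter $\Gamma=J^2T^2/24$ of Ref. [10]. Our expression agrees with theirs except in the second line of Eq. (7), where we obtain half of their coefficients. Appendix A gives an independent check.

## III. Trimer dynamics

### A. The trimer at leading order

We measure energies from the polarized state $|0\rangle=|{\downarrow\cdots\downarrow}\rangle$. For three up spins $H_0=-JK$, with $K=2D-A$. Here $D$ counts antiparallel bonds and $A$ moves one up spin by one site.

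Let $x_1<x_2<x_3$ be the positions of the up spins, with separations $r_1=x_2-x_1$ and $r_2=x_3-x_2$. The trimer is the Bethe string [22]

$$\psi_k=e^{ikx_2}(\rho^*)^{r_1-1}\rho^{\,r_2-1},\qquad \rho=\frac{4+e^{ik}}{15},\tag{8}$$

with eigenvalue

$$e_T(k)=4-2\,\mathrm{Re}\,\rho=\frac{52-2\cos k}{15}\le3.6.\tag{9}$$

All other eigenvalues of $K$ exceed $4.5$ (Appendix B). On a ring, $r_1$ and $r_2$ denote the two smallest separations. Truncating $\psi_k$ at $r_{1,2}\le L/4$ produces errors exponentially small in $L$, which we omit.

We quantify mobility by the bandwidth $\mathcal B=E(0)-E(\pi)$, for $L$ even. At leading order $\mathcal B_0=4J/15$.

### B. Trimer mobility

The operator $O_2$ lets a spin jump over its neighbor. The trimer can then advance in two steps instead of three, and for $g>0$ the new amplitude adds to the old one.

**Result 2.** *Up to a constant, the trimer dispersion of Eq. (4) is*

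$$E(k)=\frac{2J}{15}\cos k+gJ^2\,\frac{41696\cos k-2374\cos2k}{50625}+O(T^2).\tag{10}$$

*Through second order, omitting $H_{\rm leak}$ when it is present,*

$$\frac{\mathcal B}{\mathcal B_0}=1+\frac{20848}{3375}\,gJ+b\,\mu J^2+\xi\,g^2J^2+O(T^3),\tag{11}$$

*where $b=41.60\ldots$ and $\xi$ is a drive-independent constant with $-18.8\le\xi\le8.8$.*

The derivation is in Appendix C and involves no expansion in the anisotropy. By Result 1, the largest first-order gain available to any global drive with average (2) is $(20848/3375)J/\omega\simeq6.18\,J/\omega$, and the constant drive attains it.

The table evaluates the truncated series (11) at the working point $\Gamma=0.01$ of Ref. [10]. The ranges reflect the bounds on $\xi$.

| Drive | $g$ | $\mu$ | Bandwidth gain | First order that can violate $N$ |
|---|---|---|---|---|
| WAHUHA | $0$ | $T^2/48$ | 21% | $T^2$ |
| Four $\pi/4$ pulses | $T/8$ | $T^2/48$ | 51–62% | $T^6$ |
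| Constant | $T/2\pi$ | $T^2/4\pi^2$ | 62–79% | none |

With the coefficients printed in Ref. [10], the WAHUHA gain would be 32%, in line with the value reported there. Both new drives exceed either figure, and the ratio of their gain to that of WAHUHA grows linearly with $\omega$.

### C. Absence of SO(2) leakage

Conservation at every order does not exclude a nonperturbative decay. For the constant drive we can exclude it. Before passing to the frame of Eq. (1), the Hamiltonian is static:

$$H=\Omega N+\sum_{i<j}J_{ij}\left(\sigma_i^z\sigma_j^z-1+\sigma_i^x\sigma_j^x\right).\tag{12}$$

It does not conserve $N$, and its exact ground state $|\Psi_0\rangle$ contains virtual pairs throughout the chain.

**Result 3.** *Consider Eq. (12) on a nearest-neighbor ring, with $L$ larger than an absolute constant and any $\Omega\ge50J$. At each momentum there is exactly one eigenstate whose excitation energy lies within $J$ of $3\Omega-3J+\delta_\Omega$, where $|\delta_\Omega|<0.08J$ is a momentum-independent shift. These $L$ levels are separated from all other levels by at least $J/20$. They tend continuously to the trimers (8) as $\Omega\to\infty$.*

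The proof is in Appendices D and E. Any wave packet formed from these states remains in the trimer band forever. For this drive and large $\Omega$, Eq. (11) describes the exact spectrum, with a remainder uniform in $L$ (Result 4 below).

Up spins also cannot proliferate when one starts from the bare product state with three flips. For $\lambda\ge6$, diagonalizing one bond gives

$$\sigma_i^z\sigma_j^z-1+\sigma_i^x\sigma_j^x\ \ge\ -\frac\lambda2(n_i+n_j)-\frac1\lambda,\qquad n_i=\frac{1+\sigma_i^z}{2}.$$

Choose $\lambda=\Omega/2J$. Then $H\ge\Omega N/2-2J^2L/\Omega$, while the initial energy is at most $3\Omega$. Hence, for $\Omega\ge12J$,

$$\langle N(t)\rangle\le6+4(J/\Omega)^2L\qquad\text{for all }t.\tag{13}$$

The threshold $50J$ is not optimized. At leading order, five free magnons have energy at least $5\Omega-30J$, which suggests that decay is already forbidden near $\Omega\approx14J$. We have not proved this. The working point of the table has $\Omega\approx6.4J$ and lies outside Result 3.

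## IV. Long-range and higher-dimensional effects

### A. Long-range interactions

Consider a periodic $d$-dimensional Bravais lattice and

$$H=\Omega N+\sum_bh_b,\tag{14}$$

where the $h_b$ are translation-invariant Hermitian two-spin terms with $\|h_{ij}\|\le J/r_{ij}^\alpha$ and $\alpha>d$. Let $H_0$ now denote the $N$-conserving part of $\sum_bh_b$, minus its value in $|0\rangle$.

**Result 4.** *Suppose that an interval $I$ contains exactly one $N=3$ level of $H_0$ at each momentum, and that its endpoints are at distance at least $\delta$ from all $N=3$ levels. There is a threshold $\Omega_0$, independent of the system size, such that for $\Omega\ge\Omega_0$:*

*(i) $H$ has exactly one excitation energy $E(k)$ in $3\Omega+I$ at each momentum, at distance at least $\delta$ from all other levels.*

*(ii) $E(k)-3\Omega$ is a convergent power series in $1/\Omega$, with remainders uniform in $k$ and in the system size.*

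*(iii) For any three sites, the weight of $\sigma_i^+\sigma_j^+\sigma_l^+|\Psi_0\rangle$ in this band equals the weight of $\sigma_i^+\sigma_j^+\sigma_l^+|0\rangle$ in the band of $H_0$, up to $O(1/\Omega)$ uniformly in the system size.*

The proof is in Appendix F. Part (iii) shows that the exact band is the one populated by flipping three adjacent spins.

Appendix B verifies the hypothesis for large nearest-neighbor rings and for large dipolar rings, $J_{ij}=J/r_{ij}^3$. **The constantly driven dipolar chain thus has exactly stable trimers at finite Rabi frequency.** We have not evaluated $\Omega_0$ in this case.

Result 4 also covers detuned drives. A field at angle $\vartheta$ from the native quantization axis gives a nearest-neighbor coupling $h(\sigma^x\sigma^x+\sigma^y\sigma^y)+\Delta\sigma^z\sigma^z$, with $\Delta=J\sin^2\vartheta$ and $h=J-\Delta/2$. For $\sin^2\vartheta=10/11$ the trimer band is still isolated (Appendix B), and its width is $432J/1001$. These trimers are exactly stable for large $\Omega$, and their bandwidth exceeds $\mathcal B_0$ by about 62%. This last gain comes from a weaker anisotropy rather than from Floquet corrections.

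### B. Two-dimensional geometries

Result 1 holds in any dimension. So does the separation of magnetization sectors, which Ref. [10] observed on a $6\times6$ triangular lattice for $N=3$ and $N=7$. Under a strong constant drive, Eq. (D3) separates the levels descending from $N=3$ from those of all other sectors, on any Bravais lattice and at any size.

Isolation of trimers *within* the $N=3$ sector is a property of $H_0$, which we have not proved in two dimensions. Whenever it holds, Appendix F carries it over to the exact spectrum. The level counting there applies equally to several levels per momentum.

## V. Conclusions

The link between trimer speed-up and leakage found for WAHUHA comes from the degenerate shape of its driving curve. Opening the segment into a polygon accelerates trimers one order earlier and suppresses leakage to any chosen order. The circle maximizes the first-order gain and, above a finite threshold, makes trimers exact quasiparticles of nearest-neighbor and dipolar chains. It requires only a constant microwave field, with preparation and readout along the axis of that field. The optimal threshold and the isolation of trimer bands in two dimensions remain open.

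## Appendix A: Floquet expansion

Let $F=\gamma V_++\gamma^*V_-$, so that $H'=H_0+\dot F$. The transformation $e^{iF}$ gives

$$H_0+i[F,H_0]+\tfrac i2[F,\dot F]-\tfrac12[F,[F,H_0]]-\tfrac13[F,[F,\dot F]]+O(T^3).$$

The oscillating part is $O(T)$. It is removed by a zero-mean generator of order $T^2$, which changes the average only at order $T^3$. Continuing with zero-mean generators defines the expansion independently of the time origin.

Since $[F,\dot F]=-2i\,\mathrm{Im}(\gamma^*\dot\gamma)[V_+,V_-]$, averaging gives Eq. (4) with

$$H_{\rm leak}=-\tfrac12\overline{\gamma^2}\,[V_+,[V_+,H_0]]+\tfrac{2i}3\overline{\gamma\,\mathrm{Im}(\gamma^*\dot\gamma)}\,[V_+,[V_+,V_-]]+\mathrm{h.c.}$$

For the chain, set $J=1$ and let a word such as $xzy$ denote that Pauli string on consecutive sites, summed over translations. Then $V=V_++V_-=(xx-yy)/2$, and

$$[V,H_0]=i(xzy+yzx-xyz-zyx-yxz-zxy).$$

A second commutator gives

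$$\begin{aligned}-\tfrac12[V,[V,H_0]]={}&xzzx-xx-zz+x1x-z1z-\tfrac12(xzxz+zxzx)\\&+xyyx+xyxy+(x\leftrightarrow y),\end{aligned}$$

where the last symbol repeats all preceding terms with $x$ and $y$ exchanged. The $N$-conserving part is Eq. (7). The rest is $-4\sum_i\sigma_i^+\sigma_{i+1}^+\sigma_{i+2}^+\sigma_{i+3}^++\mathrm{h.c.}$, which reproduces the leakage term of Ref. [10].

To check the third-neighbor hopping, note that it requires three off-diagonal bond operators, so $zz$ can be dropped. WAHUHA then alternates $xx$ and $yy$ and is a free-fermion problem, with quasienergy $\sin(\varepsilon T/2)=\sin T\cos k$. Expanding,

$$\varepsilon=2(1-\Gamma)\cos k+2\Gamma\cos3k+O(T^4).$$

The hopping amplitude is $\Gamma$, as in Eq. (7).

## Appendix B: Spectral gaps at leading order

Let $P$ be the set of compact configurations $(r_1,r_2)=(1,1)$, and let $Q$ be its complement. If a symmetric matrix $M$ has nonpositive off-diagonal entries and $Mw\ge\lambda w$ for a positive vector $w$, then $M\ge\lambda$. We apply this to the restriction $K_{QQ}$. Since $P$ supplies one state per momentum, interlacing then bounds the second eigenvalue of $K$ at each momentum.

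**Nearest neighbors.** For general anisotropy take $K=2\Delta D-2hA$. The state (8) has the plane-wave form $z_1^{x_1}z_2^{x_2}z_3^{x_3}$. Both Bethe contact conditions reduce to $1+e^{ik}\rho^*=\kappa\rho$, with $\kappa=2\Delta/h$. Hence $\rho=(\kappa+e^{ik})/(\kappa^2-1)$, and the eigenvalue is $4\Delta-4h\,\mathrm{Re}\,\rho$.

Take $w=1$ on configurations with one adjacent pair and $w=s<1$ on those with none. Counting moves gives

$$K_{QQ}\ge\min\{8\Delta-4h(1+s),\ 12\Delta-4h-8h/s\}.$$

For $\Delta=1$, $h=1/2$ and $s=0.73$, this exceeds $4.5$. For $h=3\Delta/5$ and $s=0.8$ it equals $3.6\Delta$, while the trimer band lies below $3.45\Delta$.

**Dipolar chain.** Now $K=2D-A$ with bonds weighted by $r^{-3}$. The numbers below are for $L\to\infty$, and the strict inequalities persist at large $L$. Every bond contributes a nonnegative operator to $D-A$. Therefore $K\ge K_{\rm nn}+D'$, where

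$$D'=6[\zeta(3)-1]-2\sum_{\text{up pairs with }r\ge2}r^{-3}.$$

The following weights, symmetric in $r_1$ and $r_2$, give $K_{QQ}\ge5.76$.

| $(r_1,r_2)$ | $w$ | $D'$ at least | $(K_{\rm nn}+D')_{QQ}w/w$ at least |
|---|---|---|---|
| $(1,2)$ | 0.85 | 0.888 | 5.82 |
| $(1,3)$ | 1 | 1.107 | 5.80 |
| $(1,\ge4)$ | 1 | 1.165 | 5.76 |
| $(2,2)$ | 0.75 | 0.681 | 5.88 |
| all others | 0.70 | 0.872 | 5.94 |

For an upper bound on the lowest level, take the trial state $e^{ikx_2}$ times $1$ on $(1,1)$ and $1/6$ on $(1,2)$ and $(2,1)$. Its energy is at most

$$\frac{18}{19}\Big[5.9247-\frac{2\cos k}{27}-\frac23\Big(1+\frac9{64}\cos k\Big)+\frac{19.5531-2.016\cos k-\frac1{32}\cos2k}{36}\Big]<5.71.$$

Thus exactly one level per momentum lies below $5.71$, and all others lie above $5.75$.

## Appendix C: Trimer matrix elements

In the state (8), $r_1$ and $r_2$ are independent, with distribution $(1-q)q^{r-1}$ and $q=|\rho|^2$. The expectation of a hopping operator is twice the real part of a sum over rightward moves. Each move contributes its sign, its probability and the ratio of new to old amplitudes.

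For $O_2$, the two outer spins hopping over an empty site contribute $-\rho^2$ each. The middle spin doing so contributes $-e^{2ik}\rho^{*4}$. Each of the two jumps over an occupied site contributes $(1-q)e^{ik}\rho^*$. Therefore

$$\langle O_2\rangle=\mathrm{Re}\left[4(1-q)e^{ik}\rho^*-4\rho^2-2e^{2ik}\rho^{*4}\right]=\frac{41696\cos k-2374\cos2k-3072}{50625}.$$

This gives Eq. (10) and the linear term of Eq. (11).

At $k=0$ and $k=\pi$ we have $(s,\rho)=(1,\tfrac13)$ and $(-1,\tfrac15)$, where now $s=e^{ik}$. The same enumeration gives the terms of Eq. (7), summed over $i$ and relative to $|0\rangle$.

| Operator | Expectation | Value at $0$ minus value at $\pi$ |
|---|---|---|
| $-X_{i,i+1}-\sigma_i^z\sigma_{i+1}^z$ | $4-2\rho$ | $-0.26667$ |
| $X_{i,i+2}$ | $4q+2q^2+4s\rho(1-q)$ | $2.25912$ |
| $-\sigma_i^z\sigma_{i+2}^z$ | $8+4q^2$ | $0.04298$ |
| $-\frac12\sigma_{i+1}^z(\sigma_{i-1}^z+\sigma_{i+3}^z)X_{i,i+2}$ | $4s\rho q(1-q)-2q^2-4q^3$ | $0.13569$ |
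| $\sigma_{i+1}^z\sigma_{i+2}^zX_{i,i+3}$ | $4q^2\rho+2s[q^3+(1-q)(1-3q)]$ | $2.89284$ |
| pair hopping, with its factor 2 | $8q(1-q)$ | $0.48292$ |

The last column sums to $5.5469$, so $b=2\times5.5469\times15/4=41.60$.

Second-order perturbation theory in $O_2$ adds $g^2J^3S(k)$, with

$$0\le S(k)\le\frac{\mathrm{Var}\,O_2}{4.5-e_T(k)}.$$

At the same two momenta, with brackets denoting indicator functions,

$$\frac{O_2\psi_k}{\psi_k}=\text{const}+\sum_{a=1,2}\Big\{(1+\rho^{-2})[r_a\le2]+s(\rho+\rho^{-1})[r_a=1]\Big\}-\frac{2s}{\rho}[r_1=r_2=1].$$

Its variance is below $2.71$ at $k=0$ and below $4.5$ at $k=\pi$. Hence $S(0)\le2.33$ and $S(\pi)\le5$, which bounds $\xi=\frac{15}4[S(0)-S(\pi)]$ as stated.

## Appendix D: Dressed vacuum

We use the exponential ansatz of Kirkwood and Thomas [17,18], in the form with creation operators [19]. Write $\sigma_Y^+=\prod_{i\in Y}\sigma_i^+$ and $|Y\rangle=\sigma_Y^+|0\rangle$. Let $\|\cdot\|_1$ be the $\ell^1$ norm in this basis, or the maximal column sum for a matrix. For Eq. (14) on $L$ sites, set $\bar J=L^{-1}\sum_b\|h_b\|_1$.

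We seek $|\Psi_0\rangle\propto e^C|0\rangle$ with a translation-invariant $C=\sum_{Y\ne\emptyset}c_Y\sigma_Y^+$. We use the norm

$$c=\sum_{Y\ni0}|c_Y|=\|NC|0\rangle\|_1/L.$$

All creation operators commute. The eigenvalue equation is therefore

$$\Omega NC|0\rangle=-(1-|0\rangle\langle0|)\sum_be^{-C_b}h_be^{C_b}|0\rangle,\tag{D1}$$

where $C_b$ collects the terms of $C$ that touch the bond $b$. Note that $\|C_b\|_1\le2c$.

Viewed as a fixed-point map for $C$, Eq. (D1) has image of norm at most $\bar Je^{4c}/|\Omega|$ and Lipschitz constant at most $4\bar Je^{4c}/|\Omega|$. For complex $|\Omega|\ge16\bar J$ it is a contraction of the ball $c\le2\bar J/|\Omega|$. The solution is analytic in $1/\Omega$. Let $E_0$ be its energy.

The matrix $\tilde H=e^{-C}He^C-E_0$ has the excitation energies as its eigenvalues. Since $\tilde H|0\rangle=0$, we have $\tilde H=\Omega N+B$, with

$$B|Y\rangle=\sum_{b\cap Y\ne\emptyset}\big[e^{-C_b}h_be^{C_b},\sigma_Y^+\big]|0\rangle,\qquad\|B|Y\rangle\|_1\le8\bar J|Y|.\tag{D2}$$

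Only bonds touching $Y$ contribute, which makes all later estimates independent of $L$. For real $\Omega\ge16\bar J$, Gershgorin's theorem gives

$$\mathrm{spec}\,\tilde H\subset\bigcup_{m\ge0}\big[m(\Omega-8\bar J),\,m(\Omega+8\bar J)\big].\tag{D3}$$

Thus $\Psi_0$ is the unique ground state. For $\Omega>56\bar J$, the interval $m=3$ is disjoint from all the others.

## Appendix E: Proof of Result 3

Set $J=1$, so that $\bar J=3$ and $c\le0.12$. The parity of $N$ is conserved, and $C$ contains only even sets.

**1. Size of the dressing.** For a bond $b=\{i,j\}$ write

$$C_b=\sigma_i^+A_i+\sigma_j^+A_j+\sigma_i^+\sigma_j^+A_{ij},$$

where the $A$'s are creation operators outside $b$. Let $x\le c$ be the largest of their norms, and let $W=A_{ij}+A_iA_j$. Labelling the states of $b$ by occupations,

$$\begin{aligned}e^{-C_b}h_be^{C_b}|00\rangle={}&W|00\rangle+(A_j-2A_i-A_iW)|10\rangle+(A_i-2A_j-A_jW)|01\rangle\\&+(1-A_i^2-A_j^2+4A_iA_j+A_i^2A_j^2-A_{ij}^2)|11\rangle.\end{aligned}$$

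This differs from $|11\rangle$ by at most $7x+10x^2+2x^3+x^4\le8.3x$. By Eq. (D1), $C=-V_+/2\Omega+C'$, where $C'$ has norm at most $8.3x/\Omega$. Hence $x\le(0.5+8.3x)/50$. We conclude that $x\le0.012$ and that $C'$ has norm at most $0.002$.

**2. Columns of $B$.** A bond with $i\in Y$ and $j\notin Y$ contributes to Eq. (D2)

$$A_j|00\rangle-(2+A_{ij}+2A_iA_j)|10\rangle+(1-A_j^2)|01\rangle+(4A_j-2A_i+2A_iA_j^2)|11\rangle.$$

A bond contained in $Y$ contributes

$$|00\rangle-A_i|10\rangle-A_j|01\rangle-2A_{ij}|11\rangle.$$

The scalar part $c_{\{i,j\}}$ of $A_{ij}$ produces a uniform shift $-2c_{\{i,j\}}|Y|$. We define $\delta_\Omega=-6c_{\{i,j\}}$, so that $|\delta_\Omega|\le0.072$. Since $Y$ has $2|Y|$ bond ends, the column of $Y$ obeys the following bounds.

- Its total norm is at most $6.2|Y|$.
- Its $N$-conserving part differs from $H_0$ plus the shift by at most $0.024|Y|$.
- Its $N$-raising part has norm at most $0.15|Y|$.
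- Its $N$-lowering part removes two spins and has norm equal to the number of bonds inside $Y$.

**3. A maximum principle.** We show that $3\Omega+\delta_\Omega-e$ is not an eigenvalue for $e\in[0,2]\cup[3.95,4]$. In the even sector this follows from Gershgorin's theorem and the bound $6.2|Y|$.

In the odd sector, suppose that $u$ is a left eigenvector of definite momentum. Introduce the weights

| $Y$ | $(1,1)$ | $(1,2)$ | $(1,\ge3)$ | other triples | one spin | five or more spins |
|---|---|---|---|---|---|---|
| $w$ | 1 | 0.73 | 0.59 | 0.46 | 1/400 | 1/16 |

symmetric in $r_1$ and $r_2$, and normalize $\max|u|/w=1$. The eigenvalue equation for the column $Y$ shows that the maximum is not attained when $|Y|\ne3$:

- For $|Y|=1$ it would require $95/400\le6.2/400+0.15$.
- For $|Y|=5$ it would require $99/16\le31/16+4$.
- For $|Y|\ge7$ it would require $50(|Y|-3)-1\le6.2|Y|$.

On triples the equation reads

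$$(K-e)u=r,\qquad|r|\le0.072+\frac{0.45}{16}+\frac2{400}<0.11.\tag{E1}$$

On the three classes of $Q$, the quantity $(K-4)w$ is at least, respectively,

$$\begin{aligned}3(0.73)-1-0.59-0.46&=0.14,\\3(0.59)-0.73-2(0.46)&=0.12,\\6(0.46)-2(0.73)-2(0.59)&=0.12.\end{aligned}$$

These exceed $0.11$, so the maximum is not attained on $Q$. On $P$ we have $(K-e)w=2.54-e$, which excludes $e\le2$.

**4. The window $3.95\le e\le4$.** The maximum is attained on $P$, so we may choose the phase and $k$ such that $u=\psi_k$ on $P$. The matrix $(K-e)_{QQ}$ has a nonnegative inverse, because it has nonpositive off-diagonal entries and maps $w|_Q$ to a positive vector. On $Q$,

$$|(K-e)(u-\psi_k)|\le0.11+[e-e_T(0)]\psi_0\le(K-e)(w-\psi_0).$$

Both $u-\psi_k$ and $w-\psi_0$ vanish on $P$. Hence $|u-\psi_k|\le w-\psi_0$.

Let $t=|\rho|\in[\frac15,\frac13]$. On $Q$ we have $|\psi_k|\le3t\,\psi_0$. With sums taken per lattice site,

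$$\sum_Q\psi_0=\frac54,\qquad\sum_Q\psi_0(w-\psi_0)=\frac23(0.73)+\frac13(0.59)+\frac14(0.46)-\frac{17}{64}<0.533.$$

It follows that $|\langle\psi_k,u\rangle|\ge1-1.6t$ and $\sum|\psi_k|\le1+3.75t$. Moreover $\mathrm{Re}\,\rho\ge\sqrt{15}\,t/4$, so $e-e_T(k)\ge1.93t-0.05$. Pairing Eq. (E1) with $\psi_k$ therefore requires

$$(1.93t-0.05)(1-1.6t)-0.11(1+3.75t)\le0.$$

The left side is concave in $t$ and exceeds $0.02$ at both endpoints, a contradiction. The margins absorb the exponentially small truncation errors of $\psi_k$.

**5. Counting.** As $\Omega$ varies in $[50,\infty)$, no level crosses the excluded windows. At fixed $L$ and $\Omega\to\infty$, the values of $e$ that stay finite tend to the spectrum of $K$. That spectrum has exactly one level per momentum in $[0,4]$, namely the trimer. This proves Result 3.

## Appendix F: Proof of Result 4

Constants here may depend on $J$, $\alpha$, $\delta$, $I$ and the lattice, but not on the system size. Let $z$ lie on the circle with diameter $I$. Its distance from the $N=3$ spectrum of $H_0$ is at least $\delta$.

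**1. Resolvent bound.** We first show that $\|(H_0-z)^{-1}\|_1$ is uniformly bounded in the sector $N=3$. The argument is the one used for Wiener's lemma in matrix algebras [23].

For a large constant $\Lambda$, let $M=1-(H_0-z)^\dagger(H_0-z)/\Lambda^2$. Its Hilbert-space norm satisfies $\|M\|_2\le m:=1-\delta^2/\Lambda^2$.

Define the distance between two triples as the least total displacement that takes one to the other. Fix $0<s<\min(1,\alpha-d)$, and let $\|\cdot\|_{(s)}$ be the column-sum norm weighted by $(1+\text{distance})^s$. Then $\|M\|_{(s)}$ is uniformly bounded. Balls of radius $R\ge1$ contain $O(R^{3d})$ triples, so for any matrix $Z$,

$$\|Z\|_1\le C_1R^{3d/2}\|Z\|_2+R^{-s}\|Z\|_{(s)},\qquad\|Z^2\|_{(s)}\le2\|Z\|_1\|Z\|_{(s)}.$$

Put $\tau_j=\max(1,\|M^{2^j}\|_{(s)}/m^{2^j})$ and $\beta=3d/(3d+2s)<1$. Choosing $R=\tau_j^{2/(3d+2s)}$ gives

$$\|M^{2^j}\|_1\le C_2m^{2^j}\tau_j^\beta,\qquad\tau_{j+1}\le2C_2\tau_j^{1+\beta}.$$

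Thus $\log\tau_j=O((1+\beta)^j)=o(2^j)$, and $\|M^{2^j}\|_1\le1/2$ for some size-independent $j$. The series $(H_0-z)^{-1}=\Lambda^{-2}\sum_lM^l(H_0-z)^\dagger$ then gives the bound.

**2. Elimination of the other sectors.** By Eq. (D2) and $c=O(1/|\Omega|)$, the $N=3$ block of $B$ is $H_0+O(1/|\Omega|)$ in $\|\cdot\|_1$. On the other sectors $|Y|/\big||Y|-3\big|\le4$. There, a Neumann series inverts $\Omega(N-3)+B-z$, with an inverse of norm $O(1/|\Omega|)$ even after multiplication by $B$.

The Schur complement of $\tilde H-3\Omega-z$ on $N=3$ is therefore

$$H_0-z+\mathcal R(1/\Omega,z),\qquad\|\mathcal R\|_1=O(1/|\Omega|).$$

It is translation invariant and analytic in both arguments.

By step 1, it is invertible on the circle for $|\Omega|\ge\Omega_0$. The number of enclosed zeros of its determinant at each momentum is thus the same as for $H_0$. The same argument applies after moving either endpoint of $I$ by $\pm\delta/2$, which proves (i).

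A single enclosed zero is analytic in $1/\Omega$ and bounded by the circle. Cauchy's estimates give (ii). At fixed size, the transformation of Appendix A is a static Schrieffer–Wolff transformation of $H$, so for the resonant drive the Taylor coefficients are those obtained from Eq. (4).

**3. Spectral weight.** Let $\tilde\Pi$, $\Pi$ and $\Pi_0$ be the band projectors of $\tilde H$, $H$ and $H_0$. Integrating the resolvent over the circle gives $\|(\tilde\Pi-\Pi_0)|Y\rangle\|_1=O(1/\Omega)$ for $|Y|=3$. Since $e^C$ commutes with creation operators,

$$\Pi\sigma_Y^+|\Psi_0\rangle=\sum_{Y'}\langle Y'|\tilde\Pi|Y\rangle\,\sigma_{Y'}^+|\Psi_0\rangle.$$

Let $\nu=\langle N\rangle/L$ in the normalized ground state. Each $\langle h_b\rangle$ differs from its value in $|0\rangle$ by $O(\|h_b\|\sqrt\nu)$. The variational inequality $E_0\le\langle0|H|0\rangle$ then gives $\Omega\nu=O(\sqrt\nu)$, so $\sqrt\nu=O(1/\Omega)$.

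Consequently $\langle\sigma_Y^-\sigma_{Y'}^+\rangle=\delta_{YY'}+O(1/\Omega)$ for any two triples. Because $\|\Pi_0\|_1$ is bounded,

$$\langle\Psi_0|\sigma_Y^-\Pi\sigma_Y^+|\Psi_0\rangle=\langle Y|\Pi_0|Y\rangle+O(1/\Omega),$$

which proves (iii).
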